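\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand\defeq{\overset{\text{def}}=}
\newcommand\isom{\overset\sim\rightarrow}
\newcommand\bZ{\mathbb Z}
\newcommand\bQ{\mathbb Q}
\newcommand\bF{\mathbb F}
\newcommand\cO{\mathcal O}
\newcommand\p{\mathfrak p}
\newcommand\dsup{\delta_{\mathrm{sup}}}
\newcommand\mul{\mu_{l^\infty}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title{A short proof of the Neukirch--Uchida theorem with restricted ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
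\maketitle

\begin{abstract}
For a set $S$ of primes of a number field $K$, let $G_{K,S}$ be the Galois group of the largest extension $K_S/K$ in which only primes of $S$ ramify. Shimizu proved that, under a density hypothesis, every isomorphism $G_{K_1,S_1}\isom G_{K_2,S_2}$ comes from a unique isomorphism of fields. We give a short proof from Kummer theory and class field theory. It needs neither Iwasawa modules nor the theorem of Chenevier and Clozel, and it shows that two of the original hypotheses can be omitted.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Given a number field $K$ and a set $S$ of its primes, denote by $K_S$ the largest extension of $K$ in which only primes of $S$ ramify, and put $G_{K,S}=G(K_S/K)$.

When $S$ consists of all primes, the theorem of Neukirch and Uchida says that isomorphisms between these groups come from unique isomorphisms of fields (cf.\ \cite{Neukirch}, \cite{Uchida}). Smaller sets $S$ were considered by Ivanov in \cite{Ivanov}, \cite{Ivanov2} and by Shimizu in \cite{Shimizu}, \cite{Shimizu2}. Our aim is a direct proof of the following statement (Theorem \ref{main}; see Notations for the symbols).

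\medskip
{\it
For $i=1,2$, let $S_i$ be a set of primes of a number field $K_i$, containing the archimedean primes and the primes above a prime number $l$ independent of $i$. Suppose that, for one $i$, the set $P_{S_i,f}\cap\cs(L_i/\bQ)$ has positive upper Dirichlet density whenever $L_i$ is a finite Galois subextension of $K_{i,S_i}/K_i$. Then each isomorphism $G_{K_1,S_1}\isom G_{K_2,S_2}$ comes from exactly one isomorphism $K_{2,S_2}\isom K_{1,S_1}$ carrying $K_2$ onto $K_1$.
}
\medskip

The main theorem of \cite{Shimizu2} is this statement with two more hypotheses: that $\#P_{S_j,f}\geq2$ for $j=1,2$, and that $S_{3-i}$ satisfies a condition called $(\star_l)$. Its proof, most of which is in \cite{Shimizu}, has four stages. First, the cyclotomic character is recovered from annihilators in the Iwasawa modules of all $\bZ_l$-extensions, by a development of the method of \cite{Saidi-Tamagawa}. This uses $(\star_l)$ and the weak Leopoldt conjecture for the cyclotomic $\bZ_l$-extension. Second, the decomposition groups are recovered by the theory of \cite{Ivanov}. Third, the theorem of \cite{Chenevier-Clozel}, which rests on automorphic forms, shows that the relevant decomposition groups are full local Galois groups, so that residue characteristics, degrees and Frobenius elements are preserved. Finally, the fields are compared through their multiple $\bZ_l$-extensions. The later variants of the Neukirch--Uchida theorem in \cite{Shimizu3}, \cite{Karshon-Shusterman} and \cite{Shimizu4} allow ramification at almost all primes, and do not include the statement above.

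We keep the idea of the last stage and replace the first three. No result of the papers just mentioned is assumed.

In \S1, we prove two lemmas on $\bQ_l$-valued characters. They are versions of arguments in \cite[\S3]{Shimizu} and \cite{Shimizu2}.

In \S2, we show that the cyclotomic character is preserved, by asking which classes in $H^1(-,\bZ/l)$ lift modulo $l^n$ after twisting. This test goes back to Labute's work on Demushkin groups \cite{Labute}, and is the ``Kummerian property'' of \cite{Efrat-Quadrelli}. Our observation is that, in $G_{K,S}$, the cyclotomic character passes it up to an error bounded by a class number, whereas other characters fail because of tame inertia. This replaces all of the Iwasawa theory.

In \S3, we match primes by Neukirch's Brauer group argument (cf.\ \cite{Neukirch}, \cite[Chapter XII, \S1]{NSW}, and also \cite{Karshon-Shusterman}). That the cyclotomic character is what makes such an argument available in $G_{K,S}$ is Ivanov's insight \cite{Ivanov}. Above each suitable prime number we need just one matching pair of primes of degree one. Three explicit cyclotomic numbers and a count of primes provide it, in place of \cite{Chenevier-Clozel}.

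In \S4, we deduce the theorem by comparing Frobenius elements, following the idea of \cite[\S3]{Shimizu} and \cite{Shimizu2}.

\section*{Notations}

\begin{itemize}[leftmargin=*]
\item
Algebraic extensions of $\bQ$ are taken inside a fixed $\overline\bQ$. The Galois group of $E/F$ is $G(E/F)$, and $G_F$ is the absolute Galois group of $F$. Homomorphisms and cocycles on profinite groups are continuous. Indices of closed subgroups and degrees of algebraic extensions are supernatural numbers.

\item
Let $S$ be a set of primes of a number field $F$. Then $S_f$ is its nonarchimedean part, $S(E)$ is the set of primes of an extension $E$ lying above $S$, and $P_{S,f}$ is the set of prime numbers $p$ such that every prime of $F$ above $p$ is in $S$. The $S$-unit group and the $S$-class group are $\cO_{F,S}^\times$ and $\Cl_S(F)$. The upper Dirichlet density of $S$ is
\[
\dsup(S)\defeq\limsup_{s\to1+0}\frac{\sum_{\p\in S_f}\mathfrak N(\p)^{-s}}{\log\frac1{s-1}}.
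\]
It is finitely subadditive. The condition $\dsup(S)>0$ is written ``$\delta(S)\neq0$'' in \cite{Shimizu2}. The set of prime numbers that split completely in $F$ is $\cs(F/\bQ)$.

\item
If $v$ is a prime of $M\subset\overline\bQ$ or of an extension of $M$, then $M_v$ is the union of the completions at $v$ of the number fields in $M$.

\item
Throughout, $l$ is a prime number and $\chi$ is the $l$-adic cyclotomic character.
\end{itemize}

Besides Kummer theory and the Chebotarev density theorem, we use the following textbook facts.

\begin{itemize}
\item[(F1)]
The $\bZ_l$-extensions of a number field $F$ are unramified outside $l$. The number of independent ones is at least $r_2(F)+1$ and at most $[F:\bQ]$, where $r_2(F)$ counts the complex primes (\cite[(10.3.20)]{NSW}).

\item[(F2)]
Let $F$ be a totally imaginary number field, and let $S$ contain the primes above $l$ and $\infty$. There are exact sequences
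\begin{gather}
0\to\cO_{F,S}^\times/(\cO_{F,S}^\times)^l\to H^1(G_{F,S},\mu_l)\to\Cl_S(F)[l]\to0,\label{kummer}\\
0\to H^2(G_{F,S},\mul)\to\bigoplus_{\p\in S_f}H^2(G_{F_\p},\mul)\xrightarrow{\sum\mathrm{inv}_\p}\bQ_l/\bZ_l\to0,\label{brauer}
\end{gather}
and each $\mathrm{inv}_\p$ is bijective. These follow from the Kummer sequence and the cohomology of $S$-units (\cite[(8.3.11)]{NSW}). No class group appears in \eqref{brauer}, because $\Cl_S(F)\otimes\bQ_l/\bZ_l=0$.

\item[(F3)]
For an algebraic extension $k/\bQ_p$, the group $H^2(G_k,\mul)$ is zero if $l^\infty$ divides $[k:\bQ_p]$, and is isomorphic to $\bQ_l/\bZ_l$ otherwise, since restriction multiplies local invariants by the degree. If $k/\bQ_p$ is finite with residue field $\bF_q$, then wild inertia is pro-$p$, and the tame quotient of $G_k$ is an extension of $\widehat\bZ$ by $\prod_{r\neq p}\bZ_r$, on which Frobenius acts as the $q$-th power (\cite[Chapter VII, \S\S1, 5]{NSW}).
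\end{itemize}

\section{The Galois action on $\bQ_l$-valued characters}

For a number field $F$, set $V_F\defeq\Hom(G_F,\bQ_l)$. By (F1), its elements are unramified outside $l$, and
\begin{equation}\label{rank}
r_2(F)<\dim V_F\leq[F:\bQ].
\end{equation}
If $E/F$ is finite Galois, restriction identifies $V_F$ with $V_E^{G(E/F)}$, because $H^j(G(E/F),\bQ_l)=0$ for $j>0$. We therefore view each $V_F$ as a subspace of $V\defeq\varinjlim_FV_F$. The group $G_\bQ$ acts on $V$ by $(\gamma f)(x)=f(\gamma^{-1}x\gamma)$, and $V^{G_F}=V_F$.

\begin{lem}\label{faithful}
If $L$ is a totally imaginary number field, the pointwise stabilizer of $V_L$ in $G_\bQ$ is $G_L$.
\end{lem}
\begin{proof}
The stabilizer contains $G_L$, so it equals $G_F$ for a subfield $F\subset L$. Then $V_L\subset V_F$, and \eqref{rank} gives $\frac12[L:\bQ]<[F:\bQ]$. Hence $F=L$.
\end{proof}

\begin{lem}\label{vanish}
Let $F$ be a number field and $f\in V_F$.
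\begin{itemize}
\item[(i)] If $f(\Frob_\p)=0$ for all $\p\nmid l$ in a set of positive upper density, then $f=0$.
\item[(ii)] If $x,y\in G_F$ lie in the same decomposition group above a finite prime $\p\nmid l$, and $\chi(x)=\chi(y)$, then $f(x)=f(y)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) A nonzero $f$ cuts out a $\bZ_l$-extension. The given primes split completely in its $n$-th layer, so their upper density is at most $l^{-n}$ for every $n$.

(ii) On the decomposition group, both $f$ and the $l$-adic logarithm $\log\chi$ factor through the Galois group of the unramified $\bZ_l$-extension of $F_\p$. On that group $\log\chi$ is injective, since $\log\mathfrak N(\p)\neq0$.
\end{proof}

\section{Preservation of the cyclotomic character}

From now on, for $i=1,2$, let $S_i$ be a set of primes of a number field $K_i$ containing the primes above $l$ and $\infty$. Put $\Omega_i\defeq K_{i,S_i}$ and $G_i\defeq G_{K_i,S_i}$, and note that $\mul\subset\Omega_i$. We fix an isomorphism $\sigma:G_1\isom G_2$, and assume that $\dsup(P_{S_1,f}\cap\cs(L_1/\bQ))>0$ for every finite Galois subextension $L_1$ of $\Omega_1/K_1$.

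Choose an open normal subgroup $U_1\subset G_1$, put $U_2\defeq\sigma(U_1)$, and let $L_i$ be the fixed field of $U_i$. We take $U_1$ so small that $L_1$ and $L_2$ contain $\mu_{2l}$. Then $L_i$ is totally imaginary, and $\chi(U_i)$ lies in $1+2l\bZ_l$, where $\log$ is injective. Moreover $U_i=G_{L_i,S_i(L_i)}$ and $V_{L_i}=\Hom(U_i,\bQ_l)$, so we have an isomorphism
\begin{equation}\label{pullback}
V_{L_2}\isom V_{L_1},\qquad f\mapsto f\circ\sigma.
\end{equation}
By assumption, the following set has positive upper density:
\[
T\defeq(P_{S_1,f}\cap\cs(L_1/\bQ))\setminus\{2,3,l\}.
\]

\begin{prop}\label{cyclotomic}
We have $\chi\circ\sigma=\chi$ on $U_1$.
\end{prop}
\begin{proof}
Put $\psi\defeq\chi\circ\sigma|_{U_1}$. It is unramified outside $l$, since $\log\psi\in V_{L_1}$. Let $(\bZ/l^n)(\psi)$ be $\bZ/l^n$ with $U_1$ acting through $\psi$, and let $R_n$ be the image of the reduction map
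\[
H^1(U_1,(\bZ/l^n)(\psi))\to H^1(U_1,\bZ/l)=\Hom(U_1,\bZ/l).
\]
Fix a compatible system of primitive $l^n$-th roots of unity. Then $\sigma$ identifies this map with $H^1(U_2,\mu_{l^n})\to H^1(U_2,\mu_l)$, whose image contains the Kummer classes of all $S_2(L_2)$-units. By \eqref{kummer}, the index of $R_n$ is at most the class number of $L_2$. As the $R_n$ decrease, $R\defeq\bigcap_nR_n$ has finite index in $\Hom(U_1,\bZ/l)$.

Call $p\in T$ \emph{bad} if $\psi(\Frob_\p)\neq p$ for some prime $\p$ of $L_1$ above $p$. We claim that every element of $R$ is unramified at such a $\p$. Let $I\subset U_1$ be the inertia group and $g\in U_1$ a Frobenius lift at a prime above $\p$. Choose $n$ with $\psi(g)\not\equiv p\bmod l^n$. A cocycle $c:U_1\to(\bZ/l^n)(\psi)$ restricts to a homomorphism on $I$, which factors through tame inertia. The cocycle relation and (F3) give
\[
\psi(g)\,c(t)=c(gtg^{-1})=p\,c(t)\qquad(t\in I).
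\]
So $c(t)$ is not a unit of $\bZ/l^n$, that is, $c(t)\equiv0\bmod l$. This proves the claim.

Every $p\in T$ is an $S_1(L_1)$-unit, and so has a Kummer class in $\Hom(U_1,\bZ/l)$. If there were infinitely many bad primes, two distinct ones $p,p'$ would have the same class modulo $R$. The class of $p/p'$ would then lie in $R$. But it is ramified at every prime of $L_1$ above $p$, since $p/p'$ has valuation $1$ there. This contradicts the claim.

Thus $\log\psi-\log\chi$ vanishes at $\Frob_\p$ for all but finitely many $\p\in T(L_1)$, and Lemma \ref{vanish}(i) gives $\psi=\chi$.
\end{proof}

\section{Matching primes of degree one}

For $v\in S_{i,f}(\Omega_i)$, let $D_v$ be the decomposition group of $v$ in $U_i$. Note that both $S_1$ and $S_2$ are infinite. Indeed, the primes in $T$ have distinct Kummer classes, so $H^1(U_2,\mu_l)\simeq H^1(U_1,\mu_l)$ is infinite, while \eqref{kummer} and the unit theorem show that $H^1(U_i,\mu_l)$ is finite if $S_i$ is.

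\begin{definition}
Let $D$ be a closed subgroup of $U_i$. We say that $D$ is \emph{of local type} if $H^2(D',\mul)\simeq\bQ_l/\bZ_l$ for every open subgroup $D'\subset D$. A prime $w\in S_{i,f}(\Omega_i)$ is \emph{attached to $D$} if $l^\infty\nmid[D_w:D\cap D_w]$.
\end{definition}

By Proposition \ref{cyclotomic}, $\sigma$ and $\sigma^{-1}$ preserve the property of being of local type.

\begin{lem}\label{neukirch}
Let $i\in\{1,2\}$.
\begin{itemize}
\item[(i)] If $v\in S_{i,f}(\Omega_i)$ and $v\nmid l$, then $D_v$ is of local type.
\item[(ii)] If $D\subset U_i$ is of local type, then exactly one prime $w$ is attached to $D$, and $D\subset D_w$.
\end{itemize}
\end{lem}
\begin{proof}
We drop the index $i$.

(i) Some positive power of the ideal $v|_L$ has a generator $a$. As $a$ is an $S(L)$-unit, $\Omega$ contains all $l$-power roots of $a$, as well as $\mul$. So $l^\infty$ divides both the ramification index and the residue degree of $\Omega_v/L_v$. By the description of the tame quotient in (F3), $G_{\Omega_v}$ has order prime to $l$. Hence, for each finite subextension $k$ of $\Omega_v/L_v$, inflation gives
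\[
H^2(G(\Omega_v/k),\mul)\simeq H^2(G_k,\mul)\simeq\bQ_l/\bZ_l.
\]

(ii) Let $M$ be the fixed field of $D$, and let $F$ run over the finite subextensions of $M/L$. For $w\in S_f(\Omega)$ we have
\[
H^2(D,\mul)=\varinjlim_FH^2(G(\Omega/F),\mul),\qquad H^2(G_{M_w},\mul)=\varinjlim_FH^2(G_{F_w},\mul).
\]
Since $[D_w:D\cap D_w]=[M_w:L_w]$, (F3) shows that the second group is $\bQ_l/\bZ_l$ if $w$ is attached to $D$, and zero otherwise.

Take a nonzero class in $H^2(D,\mul)$, represented by compatible classes $b_F$ for large $F$. By \eqref{brauer}, the primes in $S_f(F)$ at which $b_F$ is locally nonzero form a finite nonempty set. These sets form an inverse system, whose limit is therefore nonempty. An element of the limit is a prime of $M$, and any extension $w$ of it to $\Omega$ has $H^2(G_{M_w},\mul)\neq0$. So $w$ is attached to $D$.

Suppose that $w'\neq w$ is also attached to $D$. Both primes are attached to every open subgroup of $D$, so for this step we may shrink $D$ and assume $w|_M\neq w'|_M$. As $S$ is infinite, \eqref{brauer} shows that
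\[
H^2(G(\Omega/F),\mul)\to H^2(G_{F_w},\mul)\oplus H^2(G_{F_{w'}},\mul)
\]
is surjective for large $F$. In the limit we get a surjection $\bQ_l/\bZ_l\to(\bQ_l/\bZ_l)^2$, which is impossible. So $w$ is unique.

Finally, for $g\in D$, the prime $gw$ is attached to $gDg^{-1}=D$. Hence $gw=w$.
\end{proof}

\begin{lem}\label{three}
Let $v$ be a prime of $\Omega_1$ above $p\in T$. If $\sigma(D_v)\subset D_w$ with $w\in S_{2,f}(\Omega_2)$, then $w$ lies above $p$.
\end{lem}
\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity. The three numbers
\[
\pi\defeq1-\zeta,\qquad\zeta=1-\pi,\qquad\zeta+\zeta^{-1}=2+\zeta^{-1}\pi^2
\]
are units away from $p$; the last one is the cyclotomic unit $\zeta^{-1}(1-\zeta^4)/(1-\zeta^2)$. Since $p\in P_{S_1,f}$, their $p$-th roots lie in $\Omega_1$.

They are independent modulo $p$-th powers in $(L_1)_v(\zeta)=\bQ_p(\zeta)$. To see this, suppose that $\pi^a\zeta^b(\zeta+\zeta^{-1})^c$ is a $p$-th power, with $0\leq a,b,c<p$. Valuations give $a=0$. As $p\geq5$, we have $\bZ_p[\zeta]/(\pi^3)=\bF_p[\pi]/(\pi^3)$, and all $p$-th powers in this ring lie in $\bF_p$. So $(1-\pi)^b(2+\pi^2)^c$ lies in $\bF_p$. The coefficient of $\pi$ gives $b=0$, and then that of $\pi^2$ gives $c=0$.

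By Kummer theory, an open subgroup of $D_v$ maps onto $(\bZ/p)^3$. Hence so does a closed subgroup $H$ of $G_{\bQ_q}$, where $q$ is the residue characteristic of $w$. If $q\neq p$, this map factors through the image of $H$ in the tame quotient. That image is an extension of a procyclic group by a procyclic group, so it is topologically generated by two elements, a contradiction.
\end{proof}

\begin{prop}\label{pair}
For each $p\in T$, there are primes $v\in S_{1,f}(\Omega_1)$ and $w\in S_{2,f}(\Omega_2)$ above $p$ such that $\sigma(D_v)\subset D_w$ and $(L_1)_v=(L_2)_w=\bQ_p$.
\end{prop}
\begin{proof}
For a prime $v$ of $\Omega_1$ above $p$, the group $\sigma(D_v)$ is of local type. Let $\phi(v)$ be the prime attached to it. Then $\sigma(D_v)\subset D_{\phi(v)}$ by Lemma \ref{neukirch}, and $\phi(v)$ lies above $p$ by Lemma \ref{three}. By uniqueness, $\phi(gv)=\sigma(g)\phi(v)$ for $g\in U_1$.

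Since $p\neq l$, the group $\sigma^{-1}(D_{\phi(v)})$ is also of local type. It contains $D_v$, so $v$ is the unique prime attached to it. Thus $\phi$ is injective. Passing to orbits under $U_1$ and $U_2$, we obtain an injection from the $[L_1:\bQ]$ primes of $L_1$ above $p$ to the primes of $L_2$ above $p$. On the other hand, \eqref{rank} and \eqref{pullback} give
\[
[L_2:\bQ]<2\dim V_{L_2}=2\dim V_{L_1}\leq2[L_1:\bQ].
\]
The local degrees of $L_2$ above $p$ add up to $[L_2:\bQ]$, so some $\phi(v)|_{L_2}$ has local degree one. Take this $v$ and $w=\phi(v)$.
\end{proof}

\section{The isomorphism of fields}

\begin{prop}\label{linear}
There is $\gamma\in G_\bQ$ such that
\begin{equation}\label{key}
f\circ\sigma=\gamma f\quad\text{in $V$, for all $f\in V_{L_2}$.}
\end{equation}
\end{prop}
\begin{proof}
For each $p\in T$, extend the primes of Proposition \ref{pair} to primes $v_p,w_p$ of $\overline\bQ$. Both lie above $p$, so $v_p=\gamma_pw_p$ for some $\gamma_p\in G_\bQ$. As $G_\bQ/G_{L_2}$ is finite, there are $\gamma\in G_\bQ$ and $T'\subset T$ with $\dsup(T')>0$ such that $\gamma_p\in\gamma G_{L_2}$ for all $p\in T'$.

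Put $E\defeq L_1\cdot\gamma(L_2)$, and let $f\in V_{L_2}$ and $p\in T'$. Both $L_1$ and $\gamma(L_2)=\gamma_p(L_2)$ have completion $\bQ_p$ at $v_p$, so $v_p|_E$ has norm $p$. Let $x\in G_E$ be a Frobenius lift at $v_p$. The two elements $\sigma(x|_{\Omega_1})$ and $(\gamma_p^{-1}x\gamma_p)|_{\Omega_2}$ of $U_2$ fix $w_p|_{\Omega_2}$. By Proposition \ref{cyclotomic}, they have the same image under $\chi$. Hence Lemma \ref{vanish}(ii) gives
\[
(f\circ\sigma)(x)=f(\gamma_p^{-1}x\gamma_p)=(\gamma f)(x).
\]
So $f\circ\sigma-\gamma f\in V_E$ vanishes at the Frobenius elements of the primes $v_p|_E$ for $p\in T'$. These primes have upper density $\dsup(T')>0$, and Lemma \ref{vanish}(i) gives \eqref{key}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
For $i=1,2$, let $S_i$ be a set of primes of a number field $K_i$ containing the archimedean primes. Suppose that:
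\begin{itemize}
\item[(a)] $P_{S_1,f}\cap P_{S_2,f}\neq\emptyset$;
\item[(b)] for one $i$, every finite Galois subextension $L_i$ of $K_{i,S_i}/K_i$ satisfies
\[
\dsup(P_{S_i,f}\cap\cs(L_i/\bQ))>0.
\]
\end{itemize}
Then, for each isomorphism $\sigma:G_{K_1,S_1}\isom G_{K_2,S_2}$, there is exactly one isomorphism $\tau:K_{2,S_2}\isom K_{1,S_1}$ with $\tau(K_2)=K_1$ and $\sigma(g)=\tau^{-1}g\tau$ for all $g\in G_{K_1,S_1}$.
\end{theorem}
\begin{proof}
Exchanging the indices and inverting $\sigma$ if necessary, we may take $i=1$ in (b). Choose $l\in P_{S_1,f}\cap P_{S_2,f}$. We are then in the setting of \S2, and we now let $U_1$ vary.

For a given $U_1$, take $\gamma$ as in Proposition \ref{linear}. By \eqref{pullback} and \eqref{key}, we have $V_{L_1}=\gamma V_{L_2}=V_{\gamma(L_2)}$, so $L_1=\gamma(L_2)$ by Lemma \ref{faithful}. If $\gamma'$ also satisfies \eqref{key}, then $\gamma^{-1}\gamma'$ fixes $V_{L_2}$ pointwise, so $\gamma'|_{L_2}=\gamma|_{L_2}$ by the same lemma. Thus \eqref{key} determines an isomorphism $L_2\isom L_1$. An element satisfying \eqref{key} for a smaller $U_1$ also satisfies it for the given one. Hence these isomorphisms are compatible, and their union is an isomorphism $\tau:\Omega_2\isom\Omega_1$.

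Let $g\in G_1$, and let $g_1\in G_{K_1}$ and $g_2\in G_{K_2}$ be lifts of $g$ and $\sigma(g)$. Since $\sigma$ is a homomorphism, $(g_2f)\circ\sigma=g_1(f\circ\sigma)$ for all $f\in V_{L_2}$. By \eqref{key}, this reads $\gamma g_2f=g_1\gamma f$. Lemma \ref{faithful} now gives $\tau\sigma(g)=g\tau$ on every $L_2$, and hence on $\Omega_2$. So $\sigma(g)=\tau^{-1}g\tau$, and taking fixed fields gives $\tau(K_2)=K_1$.

Finally, if $\tau'$ also induces $\sigma$, then any extension of $\tau'$ to $\overline\bQ$ satisfies \eqref{key} for every $U_1$, by the definition of the action on $V$. Therefore $\tau'=\tau$.
\end{proof}

\begin{thebibliography}{Y}

\bibitem[Chenevier-Clozel]{Chenevier-Clozel} Chenevier, G., Clozel, L., Corps de nombres peu ramifi\'es et formes automorphes autoduales, J. Amer. Math. Soc. 22 (2009), 467--519.

\bibitem[Efrat-Quadrelli]{Efrat-Quadrelli} Efrat, I., Quadrelli, C., The Kummerian property and maximal pro-$p$ Galois groups, J. Algebra 525 (2019), 284--310.

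\bibitem[Ivanov]{Ivanov} Ivanov, A., On some anabelian properties of arithmetic curves, Manuscripta Math. 144 (2014), 545--564.

\bibitem[Ivanov2]{Ivanov2} Ivanov, A., On a generalization of the Neukirch-Uchida theorem, Moscow Math. J. 17 (2017), 371--383.

\bibitem[Karshon-Shusterman]{Karshon-Shusterman} Karshon, I., Shusterman, M., Pro-$\ell$-by-cyclotomic and tamely ramified variants of the Neukirch-Uchida Theorem, preprint, arXiv:2601.01251.

\bibitem[Labute]{Labute} Labute, J., Classification of Demushkin groups, Canad. J. Math. 19 (1967), 106--132.

\bibitem[Neukirch]{Neukirch} Neukirch, J., Kennzeichnung der $p$-adischen und der endlichen algebraischen Zahlk\"orper, Invent. Math. 6 (1969), 296--314.

\bibitem[NSW]{NSW} Neukirch, J., Schmidt, A., Wingberg, K., Cohomology of number fields, second edition, Grundlehren Math. Wiss. 323, Springer, Berlin, 2008.

\bibitem[Sa\"{\i}di-Tamagawa]{Saidi-Tamagawa} Sa\"{\i}di, M., Tamagawa, A., The $m$-step solvable anabelian geometry of number fields, arXiv:1909.08829.

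\bibitem[Shimizu]{Shimizu} Shimizu, R., The Neukirch-Uchida theorem with restricted ramification, J. reine angew. Math. 785 (2022), 187--217; arXiv:2009.10431.

\bibitem[Shimizu2]{Shimizu2} Shimizu, R., Isomorphisms of Galois groups of number fields with restricted ramification, Math. Nachr. 296 (2023), 3026--3033.

\bibitem[Shimizu3]{Shimizu3} Shimizu, R., The pro-$\mathcal C$ anabelian geometry of number fields, preprint, arXiv:2303.02931.

\bibitem[Shimizu4]{Shimizu4} Shimizu, R., The pro-$p$ anabelian geometry of number fields with a complex prime, preprint, arXiv:2612.29355.

\bibitem[Uchida]{Uchida} Uchida, K., Isomorphisms of Galois groups, J. Math. Soc. Japan 28 (1976), 617--620.

\end{thebibliography}
\end{document}
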